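\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eg}{\operatorname{eg}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof That Bounded Genus Graph Isomorphism\\ Is in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawarabayashi showed in 2015 that isomorphism of graphs of fixed Euler genus can be tested in linear time. We give a much shorter proof. A 3-connected graph either contains a long thin tube that is present in all its minimum genus embeddings, or has a ``tame'' embedding. In the first case the problem becomes cyclic string matching over graphs of smaller genus. In the second case, any two tame embeddings share all but boundedly many faces, and a majority vote among a few of them reduces the problem to map isomorphism.
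\end{abstract}

\section{Introduction}

\subsection{The Graph Isomorphism Problem}

Many graph classes have polynomial time isomorphism tests, but few have linear time tests. The classical example is the class of planar graphs, treated by Hopcroft and Wong \cite{HW}. Their method rests on Whitney's theorem: a 3-connected planar graph has only one embedding, so it suffices to compare embedded graphs.

\subsection{Graphs on Surfaces}

On other surfaces a 3-connected graph can have exponentially many embeddings. Filotti and Mayer \cite{FM} and Miller \cite{Mil} obtained running time $n^{O(g)}$ for genus $g$. Kawarabayashi and Mohar \cite{KM} reached linear time for graphs with a polyhedral embedding, by listing all such embeddings. Kawarabayashi \cite{K} added a long analysis of face-width two and one, and so covered all graphs of bounded genus. The later algorithms of Neuen \cite{Neu} and of Lokshtanov et al.\ \cite{LPPS} apply to larger classes, but do not run in linear time.

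\subsection{The Main Result}

We reprove the theorem of \cite{K}.

\begin{theorem}\label{main}
For each fixed $g$ there is a deterministic linear time algorithm that decides whether two graphs of Euler genus at most $g$ are isomorphic.
\end{theorem}

Like \cite{K}, we take as given the linear time algorithms for finding one embedding and for comparing two maps. We use no lemma of \cite{K}, and we do not use the enumeration of polyhedral embeddings from \cite{KM}. We also need no minimal surface minors, no algorithm for extending embeddings, no grid theorem and no irrelevant vertices.

Several ingredients have precedents. Cutting along a curve through two vertices to obtain a circular chain of pieces is an idea of \cite{K}. Lemma~\ref{close} is modelled on the theorem of Mohar and Robertson \cite{MR} that a graph has boundedly many polyhedral embeddings in a fixed surface. Lemma~\ref{search} uses Baker's layering \cite{Bak}. The variance computation in Lemma~\ref{vote} is a relative of the core-set argument for smallest enclosing balls \cite{BC}.

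\subsection{Basic Definitions}

We follow \cite{MT}. The Euler genus of $G$ is written $\eg(G)$. It is additive over components and blocks \cite{SB}, and a drawing of a connected graph $G$ in a surface of Euler genus $\eg(G)$ is always cellular. A \emph{map} is a cellularly embedded graph. A \emph{corner} is the part of a face between two consecutive edges at a vertex. A \emph{bridge} of a subgraph $C$ is an edge outside $C$ with both ends in $C$, or a component of $G-V(C)$ together with its edges to $C$.

The word ``bounded'' and the $O$-notation hide functions of $g$. A \emph{dart} is an edge with a direction. We prove Theorem~\ref{main} for \emph{labeled} graphs, whose vertices and darts carry bit strings that isomorphisms must preserve. The \emph{size} of such a graph includes the lengths of its labels.

\subsection{Decompositions, Maps and Other Tools}

We quote the following results. Each algorithm runs in linear time.

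\begin{enumerate}
\item[(T1)] One can embed a graph in a fixed surface, or report that this is impossible \cite{Mo}.
\item[(T2)] One can test planar graphs for isomorphism \cite{HW}, and compute the vertex orbits of the automorphism group of a planar graph \cite{Fon,CB}.
\item[(T3)] For maps on a fixed surface, one can find an isomorphism if there is one, and generators of the automorphism group (\cite{KMNZ}; the isomorphism test was announced in \cite{KM}).
\item[(T4)] One can compute the blocks of a graph and the Tutte decomposition of a 2-connected graph \cite{Tut,HT}. The latter is an isomorphism-invariant tree whose nodes are alternately bags and separating pairs, and whose torsos are cycles or 3-connected.
\item[(T5)] One can list the 4-cycles of a graph of bounded arboricity, grouped by pairs of opposite vertices \cite{CN}.
\item[(T6)] In a graph of bounded genus, a bounded number of consecutive breadth-first layers induces a graph of bounded tree-width \cite{Epp}. On structures of bounded tree-width one can find a tuple satisfying a fixed monadic second-order (MSO) formula, if there is one \cite{Bod,Cou,FFG}.
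\end{enumerate}

The proof is by induction on $g$. For $g=0$ we replace labels by gadgets and use (T2). From now on $g\ge1$, and Theorem~\ref{main} is assumed for labeled graphs of Euler genus less than $g$. The following bookkeeping lemma is proved in the appendix.

\begin{lemma}\label{labels}
\textup{(a)} Labeled maps of bounded genus can be tested for isomorphism in linear time.

\textup{(b)} Suppose we are given connected labeled graphs of Euler genus less than $g$, boundedly many of them nonplanar. In linear total time we can give each a code, of length linear in its size, so that two graphs get the same code exactly when they are isomorphic.
\end{lemma}

\section{Overview of the Algorithm}

\subsection{The structural results}

Let $G$ be 3-connected. The obstacles to rigidity are the non-contractible curves that meet $G$ in at most two vertices. We call an embedding \emph{tame} if boundedly many faces meet all these curves.

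If an embedding is not tame, then many of these curves are parallel and cut a tube into segments. A segment that fits in a disc can be redrawn along one side of the tube. After this redrawing one of two cases holds.

\medskip\noindent{\bf Case A.} Some tube has many segments that do not fit in a disc. Then no face of any embedding runs through this tube. So the winding number around the tube is one of boundedly many functions that can be read off from any embedding. Unrolling $G$ along this function gives a periodic sequence of pieces of smaller genus.

\medskip\noindent{\bf Case B.} The embedding is tame. There may be unboundedly many tame embeddings, but any two are close. We take boundedly many that are as far apart as possible and keep the faces on which most of them agree. The result depends so little on our choices that we can guess the difference.

\subsection{The steps}

\noindent{\bf Step 1.} Reduce to 3-connected graphs, and embed them (Section~\ref{final}).

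\noindent{\bf Step 2.} Redraw the tubes, arriving at Case A or Case B (Section~\ref{tubes}).

\noindent{\bf Step 3.} In Case A, compare two cyclic strings (Section~\ref{heavy}).

\noindent{\bf Step 4.} In Case B, compare boundedly many maps (Section~\ref{tame}).

\medskip
In Sections~\ref{curves}--\ref{tame}, $G$ is 3-connected with $\eg(G)=g$, and \emph{embedding} means an embedding in a surface $\Sigma$ of Euler genus $g$.

\section{Parallel Curves and Short Nooses}\label{curves}

Consider a family of simple curves in $\Sigma$ of one of three kinds:
\begin{enumerate}
\item[(i)] disjoint non-contractible closed curves;
\item[(ii)] non-contractible closed curves through one point, otherwise disjoint;
\item[(iii)] arcs with the same two ends, otherwise disjoint.
\end{enumerate}
A \emph{band} is a component of their complement that is bounded by two of the curves, each traversed once, and that is an annulus in case (i) and a disc otherwise. The next fact is standard; compare \cite[Section 4.2]{MT}.

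\begin{lemma}\label{parallel}
The family splits into $O(1)$ sequences in which consecutive curves bound a band.
\end{lemma}

\begin{proof}
Let a component $D$ of the complement be bounded by $\ell$ sides of curves. Give it weight $-\chi(D)$ in case (i), and $\ell/2-\chi(D)$ otherwise. The weights are nonnegative, and by Euler's formula their sum is at most $g$. A component of weight $\omega>0$ has $\ell\le6\omega$. Components of weight zero are bands, apart from $O(g)$ that are M\"obius strips, border a one-sided curve, or come from a family with a single member. So all but $O(1)$ curves have a band on each side.
\end{proof}

The \emph{radial graph} $R$ of an embedding has the vertices and faces of $G$ as its \emph{nodes}, and one edge for each corner. It is drawn in $\Sigma$, and its faces are quadrangles, one around each edge of $G$. A \emph{short noose} is a cycle of $R$ of length 2 or 4 that does not bound a face of $R$. An embedding is \emph{$t$-tame} if some set of at most $t$ faces meets every short noose.

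A face that is not bounded by a cycle lies on a short noose of length 2. Two faces that are bounded by cycles and lie on no common short noose meet in at most one vertex or one edge.

\begin{lemma}\label{thin}
\textup{(a)} No short noose separates $\Sigma$.

\textup{(b)} The graph $R$ has $O(1)$ cycles of length 2, and any two nodes have $O(1)$ common neighbors.

\textup{(c)} All short nooses can be listed in linear time.
\end{lemma}

\begin{proof}
(a) A separating cycle of length at most 4 has an edge of $G$ on each side. By 3-connectivity one side contains no vertex. That side contains just one edge, so it is a face of $R$.

(b) Apply Lemma~\ref{parallel}. Many parallel edges of $R$ would give a separating 2-cycle. Many common neighbors would give four consecutive paths of length 2, of which the first and third form a separating 4-cycle with nodes on both sides. Both contradict (a).

Hence, if there are many 2-cycles, then many are disjoint or share exactly one node. Take four consecutive ones. The first and third contain at most two vertices of $G$, and they separate the second from the fourth. Each side contains a vertex or a whole face, and so a vertex in either case. This contradicts 3-connectivity.

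(c) This follows from (b) and (T5).
\end{proof}

\section{Tubes}\label{tubes}

Let $H$ be a set of at most one vertex. An \emph{$H$-tube} is a sequence $N_0,\dots,N_m$ of short nooses such that their faces are bounded by cycles, any two have exactly $H$ in common, and consecutive ones bound a band. Let $S_j$ be the pair of vertices on $N_j$. The \emph{segment} $W_j$ is the subgraph formed by the edges in the band between $N_{j-1}$ and $N_j$.

Form $W_j^+$ from $W_j$ by adding two adjacent vertices, one joined to $S_{j-1}$ and the other to $S_j$. The segment is \emph{flat} if $W_j^+$ is planar. A flat segment can be drawn in a disc with $S_{j-1}\cup S_j$ on the boundary, the two pairs not interlaced.

\begin{lemma}\label{straighten}
Let $K$ be a constant. Given an embedding $\Pi$ and the set $H$, we can find in linear time one of the following:
\begin{enumerate}
\item an $H$-tube of $\Pi$ with at least $K$ non-flat segments;
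\item an embedding $\Pi'$ and a bounded set $Z$ of its nodes, such that every short noose of $\Pi'$ avoiding $Z$ is a short noose of $\Pi$ that does not contain $H$. If $H\neq\emptyset$, then $Z$ consists of faces.
\end{enumerate}
\end{lemma}

In particular, for $H=\emptyset$ the set $Z$ meets every short noose of $\Pi'$.

\begin{proof}
Greedily choose a maximal family $\mathcal N$ of short nooses that contain $H$, have nothing else in common pairwise, and have their faces bounded by cycles. Split it into $O(1)$ tubes by Lemma~\ref{parallel}, and test every segment for flatness. If the first outcome fails, the flat segments form $O(1)$ maximal runs, and only $O(1)$ members of $\mathcal N$ are not interior to a run. Let $X$ be the set of vertices on those members.

Take a run from $N_a$ to $N_b$. Glue the disc drawings of its segments side by side, reflecting them where necessary. This draws the run in one disc with $S_a$ and $S_b$ on the boundary, not interlaced. The region between $N_a$ and $N_b$ contains a disc that meets its boundary exactly in $S_a\cup S_b$, in any prescribed non-interlaced order. Redraw the run in that disc. Doing this for all runs gives $\Pi'$.

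Call a face of $\Pi'$ \emph{inner} if it lies inside one of the discs, and \emph{old} if it is a face of $\Pi$ that avoids the regions of all runs. Only $O(1)$ faces are neither. Let $Z$ consist of
\begin{itemize}
\item the faces that are neither inner nor old,
\item the old faces that lie on a member of $\mathcal N$ or are not bounded by a cycle,
\item the faces with two corners at vertices of $X$,
\item the vertices of $X$, if $H=\emptyset$.
\end{itemize}
By Lemma~\ref{thin}(b), $Z$ is bounded.

Let $N$ be a short noose of $\Pi'$ that avoids $Z$. Suppose it has an inner face $f$. By Lemma~\ref{thin}(a), $N$ does not lie in a disc, so its other face is not in the disc of $f$. Then both vertices of $N$ are on the boundary of that disc and hence in $X$. This gives $f\in Z$, a contradiction.

So the faces of $N$ are old, and $N$ is a short noose of $\Pi$. If $N$ contains $H$, then by maximality it shares a node outside $H$ with a member of $\mathcal N$. A shared face would be in $Z$. A shared vertex lies on an old face, so it is in $X$. Then either this vertex is in $Z$, or $H\ne\emptyset$ and the faces of $N$ have two corners at $X$. Each possibility is a contradiction.
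\end{proof}

\section{The Heavy Tube Case}\label{heavy}

A tube is \emph{heavy} if it has at least $K_0=6g+6$ non-flat segments.

We first note a property of all tubes. The noose $N_j$ cuts each of its two faces into halves, and the boundary of each half gives a path between the two vertices of $S_j$. A segment next to $N_j$ contains two of these \emph{half-face paths}. At least one of the two has an internal vertex, since otherwise $N_j$ would bound a face of $R$.

\begin{lemma}\label{block}
Suppose that one embedding of $G$ has a heavy $H$-tube. Then in every embedding $\Pi'$ of $G$, no part of a facial walk runs through this tube from end to end while avoiding $H$.
\end{lemma}

\begin{proof}
Choose $g+1$ non-flat segments $W_j$ with $3\le j\le m-2$ and indices at least 6 apart. For each of them put
\[
A=(W_{j-2}\cup W_{j-1})-S_{j-1},\qquad B=(W_{j+1}\cup W_{j+2})-S_j .
\]
By 3-connectivity, every component of $A$ meets $S_{j-3}\setminus H$. This set is one vertex, or two vertices joined by a half-face path in $W_{j-2}$. So $A$ is connected. A half-face path in $W_{j-1}$ shows that $A$ is adjacent to both vertices of $S_{j-1}$. In the same way, $B$ is connected and adjacent to both vertices of $S_j$.

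Suppose that a facial walk runs through the tube. For each chosen $j$ it has a portion within $W_{j-2}\cup\dots\cup W_{j+2}$ that joins $A$ to $B$. Draw a new edge between the ends of this portion, inside the face and close to the portion. The portions are disjoint, so the new edges do not cross.

Each group of five segments, with its new edge, has the nonplanar minor $W_j^+$. These $g+1$ nonplanar graphs are disjoint outside $H$ and are drawn together in a surface of Euler genus $g$. This contradicts additivity.
\end{proof}

A \emph{winding} of a connected graph is an integer function $\alpha$ on its darts with $\alpha(uv)=-\alpha(vu)$. It extends additively to walks. Two windings are \emph{equivalent} if they agree on closed walks. A winding is \emph{reduced} if it vanishes on a spanning tree, has values in $\{-2,\dots,2\}$, and takes the value 1.

The \emph{cover} of $\alpha$ has vertex set $V\times\Z$, with $(u,i)$ adjacent to $(v,i+\alpha(uv))$ for each dart $uv$. It inherits all labels and has the automorphism $\tau(v,i)=(v,i+1)$. Equivalent windings give the same cover, up to an isomorphism commuting with $\tau$. The set $V\times\{i\}$ is \emph{level} $i$. A \emph{cut} is a smallest vertex set that separates all sufficiently low levels from all sufficiently high levels.

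A heavy $H$-tube defines a winding $\alpha$ of $G-H$. Put $\alpha(uv)=1=-\alpha(vu)$ if $uv$ is an edge of $W_2$ with $u\in S_1$ and $v\notin S_1$, and put $\alpha=0$ elsewhere. On a closed walk, $\alpha$ counts the passages through the tube, with signs. By Lemma~\ref{block},
\begin{equation}\label{vanish}
\text{in every embedding, $\alpha$ vanishes on each facial walk that avoids $H$.}
\end{equation}

\begin{lemma}\label{wind}
\textup{(a)} The winding $\alpha$ is equivalent to a reduced one, and its cuts have at most two vertices.

\textup{(b)} If $\alpha$ vanishes on all cycles of a connected subgraph $C$ of $G-H$, then $\eg(C)<g$.

\textup{(c)} Given only $H$ and an arbitrary embedding of $G$, we can list in linear time at most $5^g$ reduced windings, one of which is equivalent to $\alpha$.
\end{lemma}

\begin{proof}
(a) A cycle visits $S_1$ at most twice, so $|\alpha|\le2$ on cycles. A vertex of $S_1\setminus H$ has neighbors outside $S_1$ in both $W_1$ and $W_2$, and $G-S_1$ is connected. So some cycle has $\alpha=1$. Now fix a spanning tree, and give each other dart the value of its fundamental cycle. This winding is reduced. In the cover of $\alpha$, the set $(S_1\setminus H)\times\{0\}$ separates low levels from high levels.

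(b) If $\eg(C)=g$, then $C$ is cellular in the embedding that contains the tube. The cycle with $\alpha=1$ is then homotopic to a closed walk in $C$. Modulo 2, $\alpha$ is the intersection number with $N_1$, so $\alpha$ is odd on this walk. This is a contradiction.

(c) Take a spanning tree of $G-H$. Merge all faces through $H$ into one root; if $H=\emptyset$, let any face be the root. The duals of the non-tree edges of $G-H$ form a connected graph, and we take a spanning tree of it. By Euler's formula, at most $g$ edges of $G-H$ are in neither tree. Try all values in $\{-2,\dots,2\}$ on them, and put 0 on the first tree. Then \eqref{vanish} determines the values on the dual tree, from the leaves to the root. Discard the results that are not reduced.
\end{proof}

The next lemma locates $H$ from another embedding.

\begin{lemma}\label{hub}
For every $z$ there is $K_1\ge K_0$ with the following property. If one embedding has an $\{h\}$-tube with $K_1$ non-flat segments, and a set $Z$ of at most $z$ nodes meets every short noose of an embedding $\Pi'$, then $h\in Z$.
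\end{lemma}

\begin{proof}
Divide the tube into many heavy tubes. Consecutive ones share $h$ and one other vertex, which we call a \emph{joint}. By Lemma~\ref{block}, no part of a facial walk of $\Pi'$ connects two joints while avoiding $h$. By Lemma~\ref{thin}(b), a face visits $h$ only $O(1)$ times, so it contains $O(1)$ joints. Hence some joint $y\notin Z$ lies only on faces that are outside $Z$ and bounded by cycles.

The vertex $y$ has edges other than $yh$ in both of its segments. Ignoring $yh$, the rotation at $y$ in $\Pi'$ therefore switches between the two segments at least twice. One switch is a corner of a face $f$ that does not use $yh$. This face contains $h$, since otherwise $\alpha(f)=\pm1$, contrary to \eqref{vanish}. Another switch is a corner of the same kind or straddles the edge $yh$. Either way, a second face $f'$ contains $y$ and $h$. The cycle $f,y,f',h$ is a short noose, and it can meet $Z$ only in $h$.
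\end{proof}

\begin{theorem}\label{ring}
For $i=1,2$, let $G_i$ be a connected labeled graph of Euler genus at most $g$, with a reduced winding $\alpha_i$. Suppose that the cuts of $\alpha_1$ have at most two vertices, and that $\alpha_1$ satisfies Lemma~\ref{wind}(b). Then we can decide in linear time whether some isomorphism $G_1\to G_2$ carries $\alpha_1$ to a winding equivalent to $\alpha_2$.
\end{theorem}

\begin{proof}
The question is whether the two covers have an isomorphism that commutes with $\tau$. We process both in the same way. If the second fails a property established below for the first, the answer is no.

\medskip\noindent{\bf The cuts.}
Each level is connected, consecutive levels are adjacent, and the ends of an edge are at most two levels apart. So a cut lies within three consecutive levels. Indeed, two intact consecutive levels between its vertices would form a connected set that every low-to-high path meets, and one of the vertices would be redundant.

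Let $L(S)$ be the component of the complement of a cut $S$ that contains the low levels. Two cuts \emph{cross} if their sets $L$ are incomparable. The cuts that cross no other cut form a chain, which is invariant under $\tau$ and under isomorphisms.

We show that this chain is nonempty and compute one period of it. It suffices to work in levels $-20,\dots,20$, with all lower levels contracted to a source and all higher levels to a sink. If cuts have one vertex, they are the cutvertices between source and sink, and none cross.

Otherwise take two internally disjoint source--sink paths $P,Q$. A pair $(p,q)\in P\times Q$ is a cut exactly when no bridge of $P\cup Q$ has an attachment before it and an attachment after it. So the coordinatewise maximum of two cuts is a cut. Also, the cuts through a given $p$ form an interval of a fixed sublist of $Q$, and its ends are monotone in $p$. One scan finds these intervals, and with them the uncrossed cuts.

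Levels 0 and 1 contain a path from some $p_0\in P$ to some $q_0\in Q$ that is otherwise disjoint from $P\cup Q$. Let $(p,q)$ be the greatest cut with $p\le p_0$ and $q\le q_0$. Suppose that $(a,b)$ crosses it, say with $a<p$ and $b>q$. The path from $p_0$ to $q_0$ forces $b\le q_0$, so $(p,b)$ is a greater such cut. Hence $(p,q)$ is uncrossed.

\medskip\noindent{\bf The pieces.}
Write the chain as $(T_i)_{i\in\Z}$, with $T_{i+m}=\tau T_i$. Let the \emph{piece} $P_i$ be the subgraph induced by $(L(T_{i+1})\cup T_{i+1})\setminus L(T_i)$. The pieces form a path-decomposition of the cover with $P_{i-1}\cap P_i=T_i$.

The set $L(T_m)\setminus L(T_0)$ contains exactly one copy of each vertex of the graph. So the components of the graphs $P_i-T_i-T_{i+1}$, for $0\le i<m$, are copies of disjoint subgraphs on whose cycles the winding vanishes. They have Euler genus less than $g$, and at most $g$ of them are nonplanar.

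Order each $T_i$ arbitrarily, with period $m$. For bits $a,b$, let $P_i^{ab}$ be $P_i$ with the ordered sets $T_i$ and $T_{i+1}$ marked, where the first order is reversed if $a=1$ and the second if $b=1$. Its isomorphism type is determined by the labeled graph on the marked vertices and by the multiset of the components above, provided that we record in their labels the darts to and from the marked vertices. Replace the labels on and between marked vertices by their ranks. Then Lemma~\ref{labels}(b) and radix sort number the types of all $P_i^{ab}$, for both covers together, in linear time.

Let $t_i$ be the least type among the four graphs $P_i^{ab}$, and let $M_i\subseteq\Z_2^2$ be the set of pairs $ab$ that attain it. Then $M_i$ is a coset of a subgroup that depends only on $t_i$. Use primes for the second cover. The required isomorphism exists exactly when $m=m'$ and there are a shift $r$ and bits $b_i$, indexed modulo $m$, such that
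\begin{equation}\label{bits}
t_i=t'_{i+r}\quad\text{and}\quad(b_i,b_{i+1})\in M_i+M'_{i+r}\qquad\text{for all }i.
\end{equation}
Here $b_i$ says whether the isomorphism reverses the order of $T_i$.

\medskip\noindent{\bf The string.}
Call $i$ \emph{linking} if $M_i$ is $\{00,11\}$ or $\{01,10\}$. Suppose that all indices are linking. Then \eqref{bits} is solvable exactly when the cyclic words $(t_i)$ and $(t'_i)$ agree and the number of indices with $M_i=\{01,10\}$ has the same parity in both covers.

Otherwise, reorder the cuts so that $M_i=\{00,11\}$ for every linking $i$, and put $\varepsilon_i=0$ for these indices. For every other $i$, the set $M_i$ is a product $A_i\times B_i$. Let $j$ be the preceding non-linking index. Put $\varepsilon_i=1$ if $B_j\cap A_i=\emptyset$, and $\varepsilon_i=0$ otherwise.

For a shift that matches the types, \eqref{bits} says that $b_{j+1}=\dots=b_i$ and that this bit lies in both $B_j+B'_{j+r}$ and $A_i+A'_{i+r}$. This is possible exactly when $\varepsilon_i=\varepsilon'_{i+r}$. So we need only compare the cyclic words $(t_i,\varepsilon_i)$ and $(t'_i,\varepsilon'_i)$, which takes linear time \cite{KMP}.
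\end{proof}

\section{The Tame Case}\label{tame}

Fix a constant $t$, and write \emph{tame} for $t$-tame. Let $F(\Pi)$ be the set of cycles that bound faces of $\Pi$.

\begin{lemma}\label{close}
There is a constant $c$ such that, for any two tame embeddings $\Pi_1,\Pi_2$ of $G$, all but $c$ faces of $\Pi_1$ are bounded by cycles in $F(\Pi_2)$.
\end{lemma}

\begin{proof}
Let $Y_i$ be a set of at most $t$ faces that meets all short nooses of $\Pi_i$. The faces of $\Pi_1$ outside $Y_1$ are bounded by cycles, any two of which meet in at most a vertex or an edge. Suppose that a very large number $n_0$ of these cycles are not in $F(\Pi_2)$.

\medskip\noindent(1) \emph{For any prescribed $q$, some $q$ of them pairwise meet in exactly the same set $H$, where $|H|\le1$.}

If a vertex lies on $3q$ of them, choose $q$ of those that share no edge. Otherwise, at each vertex that lies on at least two of these faces, join a random pair of them through the vertex. This draws a graph in $\Sigma$, so at most $3(n_0+g)$ distinct pairs are joined. Each intersecting pair is joined with probability at least $(3q)^{-2}$. Hence the intersection graph has average degree $O(q^2)$, and it has $q$ independent vertices.

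\medskip\noindent(2) \emph{All but $2(t+g+1)$ of these $q$ cycles have only one bridge.}

Let $C$ be one of the cycles. List the edges leaving $C$ at vertices of $C-H$ in their order along $C-H$ in $\Pi_1$; the order is cyclic if $H=\emptyset$. Two consecutive edges lie on a face $f$, on which they are separated by one vertex or one edge of $C$. Call this a \emph{change} if the two edges belong to different bridges. At a change we have $f\in Y_1$, because otherwise the rest of the boundary of $f$ would join the two edges outside $C$.

If $C$ has more than one bridge, then it has at least $3-|H|$ changes. Indeed, with no change, some bridge would be attached only to $H$. With $2-|H|$ changes, there would be two bridges, attached to two complementary paths of $C$, and the common ends of these paths would separate $G$.

Form a bipartite multigraph. On one side put the $k$ faces whose cycles have more than one bridge, and on the other put $Y_1\cup H$. Join each of the $k$ faces to $H$, and, for each of its changes, to the face $f$ of that change, along $R$. The sets $C-H$ are disjoint, so this multigraph can be drawn in $\Sigma$ without crossings. Two parallel edges give a short noose, so they do not bound a disc. Euler's formula now gives $3k\le2(k+t+1+g)$, which proves (2).

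\medskip
A cycle with only one bridge that is contractible in $\Pi_2$ bounds a face there, since $G$ is not planar. So the cycles with one bridge are non-contractible in $\Pi_2$. If $q$ is large, Lemma~\ref{parallel} gives consecutive ones $C_1,\dots,C_{2g+3}$ such that the region between $C_1$ and $C_{2g+3}$ contains no face of $Y_2$.

This region is an annulus, pinched at $H$ if $H\ne\emptyset$. It contains no short noose, so every closed curve that goes once around it and meets $G$ only in vertices meets at least three vertices. By the planar form of Menger's theorem \cite{RS6}, the region contains three disjoint paths from $C_1$ to $C_{2g+3}$. (If $H\neq\emptyset$, one of them is $H$ itself.) Each of these paths meets every $C_j$.

Now return to $\Pi_1$. Add a vertex in each face $C_j$ and join it to all vertices of $C_j$. The resulting graph has a $K_{3,2g+3}$ minor and Euler genus at most $g$. This contradicts Euler's formula.
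\end{proof}

Put $s=36c+2$. A \emph{panel} is a list $\Pi^1,\dots,\Pi^s$ of tame embeddings of $G$, with repetitions allowed, that maximizes
\[
\sum_{i<j}\bigl|F(\Pi^i)\,\triangle\,F(\Pi^j)\bigr| .
\]
The \emph{frequency} of a cycle is the fraction of the indices $i$ for which it lies in $F(\Pi^i)$.

\begin{lemma}\label{vote}
The frequencies of a cycle in two panels differ by less than $1/3$.
\end{lemma}

\begin{proof}
For a list of $k$ embeddings with frequency vector $x$, the sum of the pairwise distances is $k^2V(x)$, where $V(x)=\sum_Cx_C(1-x_C)$. Let $x,y$ be the frequency vectors of two panels, and let $V^*=V(x)=V(y)$. Each distance is at most $2c$, so $V^*\le c$.

The concatenation of the two panels has frequency vector $u=(x+y)/2$, and
\[
V(u)=V^*+\tfrac14\|x-y\|^2 .
\]
Its average pairwise distance is at least $2V(u)$, and some sublist of length $s$ has at least this average. But the largest possible average for length $s$ is $2sV^*/(s-1)$. Hence $\|x-y\|^2\le4c/(s-1)<1/9$.
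\end{proof}

\begin{lemma}\label{search}
Given one tame embedding $\Pi$ and a set $Y$ of faces witnessing its tameness, we can find a panel in linear time.
\end{lemma}

\begin{proof}
Give each edge four \emph{flags}, one for each end and side. An embedding is described by matching the flags at each vertex into corners.

Let $\Pi'$ be tame. Name the sides of the edges so that each cycle in $F(\Pi)\cap F(\Pi')$ uses the same flags in both embeddings. At most $c$ faces of $\Pi$ remain. At a vertex where these faces have at most one corner, the two matchings agree. By Lemma~\ref{thin}(b), these faces have $O(1)$ corners at all other vertices together. So $\Pi'$ arises from $\Pi$ by rematching $O(1)$ flags, and a list of $s$ tame embeddings is specified by a bounded tuple of flags.

Let $B$ be the graph whose nodes are the flags, vertices and faces of $\Pi$. Join each flag to its vertex, its face and its three neighboring flags, and color the edges by their kind. Then $B$ embeds in $\Sigma$. Given the tuple, the new matchings are first-order definable in $B$, and the new faces are MSO-definable as orbits. So an MSO formula can state that
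\begin{itemize}
\item in each new matching, the flags at each vertex form a single rotation;
\item the number of faces, and hence the Euler genus, is unchanged;
\item in each new embedding, some $t$ faces meet all short nooses;
\item the sum of the pairwise distances has a given bounded value.
\end{itemize}
Every short noose of a new embedding passes through an altered face or a face of $Y$. So the formula only needs to inspect the nodes within distance 6 of the tuple and of $Y$.

Take a breadth-first layering of $B$ and a large constant $p$. For each residue modulo $p$, delete the layers with that residue. What remains has bounded tree-width by (T6). For every tuple, some residue leaves all the inspected nodes intact. For each residue and each value of the sum, use (T6) to look for a tuple such that it and $Y$ are at distance more than 6 from the deleted layers and the formula holds. Keep a tuple with the largest sum.
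\end{proof}

\begin{theorem}\label{tameiso}
Given tame embeddings of two 3-connected labeled graphs $G_1,G_2$ of Euler genus $g$, with witnessing sets of faces, we can decide in linear time whether $G_1\cong G_2$.
\end{theorem}

\begin{proof}
Compute a panel for each graph. Let $M_1$ be the set of cycles of $G_1$ with frequency greater than $2/3$. The frequencies of the cycles through an edge sum to at most 2, so each edge lies on at most two cycles of $M_1$.

Call a set $M_2$ of cycles of $G_2$ a \emph{candidate} if it contains all cycles of frequency 1, contains none of frequency 0, and covers each edge at most twice. By Lemma~\ref{close} there are $O(1)$ candidates. An isomorphism $G_1\to G_2$ maps panels to panels. By Lemma~\ref{vote}, it therefore maps $M_1$ to a candidate.

We turn each pair $(G_i,M_i)$ into maps without making any choices. Attach a disc along each cycle of $M_i$. The link of a vertex is then a disjoint union of paths and cycles. Split the vertex into one copy for each component of its link. The result is a disjoint union of compact surfaces and isolated edges. Cap each boundary circle with a disc, and regard each isolated edge as a map on the sphere.

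The set $M_i$ contains all but $O(1)$ faces of an embedding of $G_i$. A vertex is split only if the missing faces have at least two corners at it, and the number of its copies is at most the number of those corners. By Lemma~\ref{thin}(b), the split vertices have $O(1)$ copies in all. So there are $O(1)$ maps. Their total Euler characteristic is at least $|V(G_i)|-|E(G_i)|+|M_i|\ge-O(1)$, so each has bounded genus.

Try every candidate $M_2$, every bijection between the split vertices of the two graphs, and every bijection between the maps. Give the copies of corresponding split vertices a common new mark, and apply Lemma~\ref{labels}(a) to each pair of maps. If all pairs are isomorphic, the isomorphisms combine to an isomorphism $G_1\to G_2$. Conversely, every isomorphism $G_1\to G_2$ makes one of these trials succeed.
\end{proof}

\section{Final Details and Correctness of the Algorithm}\label{final}

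We now prove Theorem~\ref{main}.

\paragraph{Step 1.}
We compute genera with (T1). Whenever the two graphs under comparison have different genera we answer no, and whenever both have Euler genus less than $g$ we use induction. A graph has at most $g$ nonplanar components, and at most one of Euler genus $g$. So Lemma~\ref{labels}(b) reduces the problem to connected graphs.

Choose a nonplanar block of $G_1$, and try each of the at most $g$ nonplanar blocks of $G_2$ as its image. By additivity, each component outside the block has Euler genus less than $g$. Record its darts to and from the block in its own labels, and compute its code by Lemma~\ref{labels}(b). Add to the label of each vertex of the block the sorted codes of the components attached there. This reduces the problem to 2-connected graphs.

Next take the Tutte decomposition. It can have many nonplanar torsos: a cyclic chain of copies of $K_5-e$ embeds in the torus. We therefore take the smallest subtree containing all nonplanar torsos. Its leaves are bags, so its center is a single node. Let $X$ be the vertex set of that node.

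Let $C$ be a component of $G-X$. It has two neighbors in $X$. Some nonplanar torso lies at the center or in a branch not containing $C$, so $G/C$ is nonplanar. This forces $\eg(C)<g$. Otherwise $C$ would be cellular in a minimum genus embedding of $G$, and collapsing the boundary of each face of $C$ to a point would show that $G/C$ is planar.

So we can encode these components too. Label each dart $uv$ of the torso on $X$ by its old label, or by a symbol for a missing edge, together with the sorted codes of the components attached to the ordered pair $(u,v)$. The graphs are isomorphic exactly when their labeled central torsos are. Each torso is a minor of its graph, so it has Euler genus less than $g$ or is 3-connected of Euler genus $g$. We may thus assume that $G_1$ and $G_2$ are 3-connected of Euler genus $g$, and we embed them by (T1).

\paragraph{Step 2.}
Apply Lemma~\ref{straighten} to each $G_i$ with $H=\emptyset$ and $K=K_0$. If a tube is returned, go to Step 3. Otherwise we obtain embeddings $\Pi_i$ and bounded sets $Z_i$ that meet all their short nooses.

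Take $K_1$ from Lemma~\ref{hub} for this bound on $|Z_i|$. For each vertex $h\in Z_i$ in turn, apply Lemma~\ref{straighten} to the current embedding of $G_i$ with $H=\{h\}$ and $K=K_1$. If a tube is returned, go to Step 3. Otherwise, after each round, every short noose meets a bounded set of faces or a vertex of $Z_i$ that has not yet been treated. At the end both embeddings are $t$-tame, for a constant $t$ depending only on $g$, and we go to Step 4.

\paragraph{Step 3.}
By symmetry, assume that the tube is an $H_1$-tube of $G_1$. If $H_1=\emptyset$, put $H_2=\emptyset$. If $H_1=\{h\}$, try $H_2=\{h'\}$ for every vertex $h'\in Z_2$ with the same label as $h$, and record the darts to and from $h$ and $h'$ in the labels of their neighbors.

Apply Theorem~\ref{ring} to $G_1-H_1$, with the reduced winding of the tube, and to $G_2-H_2$, with each winding listed by the procedure of Lemma~\ref{wind}(c). Answer yes exactly when some trial succeeds.

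\paragraph{Step 4.}
Apply Theorem~\ref{tameiso}.

\paragraph{Correctness.}
Only Step 3 remains to be checked. A successful trial gives an isomorphism $G_1\to G_2$. Conversely, let $\varphi$ be an isomorphism, and use it to regard the embeddings of $G_2$ as embeddings of $G_1$. By Lemma~\ref{hub}, $\varphi(H_1)$ is one of the sets $H_2$ that we try. By Lemma~\ref{wind}(c), $\varphi$ carries the winding of the tube to one equivalent to a listed winding. So that trial succeeds.

\paragraph{Time complexity.}
Each step runs boundedly many linear time procedures. These include boundedly many tests for smaller genus, on inputs of linear size. The induction has depth $g$, so the total time is linear. \qed

\section{Appendix}

We prove Lemma~\ref{labels}.

(a) A dart label can be spelled out along its edge by subdividing the edge and replacing the new edges by bundles of parallel edges. This keeps the surface, is symmetric under reflection, and has linear cost. So (T3) handles dart labels.

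Vertex labels need more care, since copying a label to all darts at a vertex could be too expensive. First ignore them. Use (T3) to find an isomorphism $\psi$ and the dart orbits of the automorphism group of the first map. Number the orbits, and transfer the numbering along $\psi$. Every isomorphism preserves this numbering.

Copy the label of each vertex $v$ to those darts at $v$ that have the least orbit number. There are at most as many of these darts as elements in the stabilizer of $v$. By the Riemann--Hurwitz formula, all but $O(1)$ vertices have stabilizers of bounded order. For the exceptional vertices, first shorten the labels to $O(1)$ bits by renumbering them jointly in both maps. The total size stays linear, and only dart labels remain.

(b) Compare the nonplanar graphs in pairs by the induction hypothesis, and give them codes of bounded length. In the planar graphs, replace the labels by subdivisions and pendant planar gadgets of linear size, and apply (T2) to the disjoint union. Two components are isomorphic exactly when some orbit meets both. Number the isomorphism classes in order of increasing size. There are $2^{O(k)}$ unlabeled planar graphs with at most $k$ vertices \cite{Tur}, so a graph of size $k$ receives a number with $O(k)$ bits. \qed

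\end{document}
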